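\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[nameinlink,capitalise]{cleveref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}
\setlist[enumerate,1]{label=\roman*),itemsep=0pt}
\setlist[itemize]{itemsep=0pt}
\newcommand{\F}{\mathcal{F}}

\title{Vertices of out-degree $k$ in minimally $k$-strong digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is minimally $k$-strong if it is strongly $k$-connected and loses this property whenever an arc is deleted.
Mader proved in 2002 that, for $k\geq 2$, such a digraph on $n$ vertices has $\Omega_k(\sqrt{n})$ vertices of out-degree $k$, leaving open whether their number is linear in $n$.
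We prove that it is.
The best constant turns out to be $3/k^2+O(1/k^3)$ in general and exactly $1/3$ for $k=2$.
Our tool is the uncrossing of tight sets, which correspond to generalised tight cuts from the theory of perfect matching width.
As an application, both colour classes of a minimal $k$-extendable bipartite graph contain linearly many vertices of degree $k+1$.
\end{abstract}

\section{Introduction}

Halin \cite{halin} discovered that every minimally $k$-connected graph has a vertex of degree $k$.
Mader \cite{mader79} later showed that at least $\frac{(k-1)n+2k}{2k-1}$ of its $n$ vertices have degree $k$, which extends a bound of Dirac \cite{dirac} for $k=2$.

Digraphs are much less well understood.
Kameda \cite{kameda} proved that every minimally $k$-strong digraph has a vertex of in-degree $k$ or out-degree $k$.
Mader \cite{mader85} then considered the arcs whose tail has out-degree more than $k$ and whose head has in-degree more than $k$, and showed that they contain no closed trail whose arcs alternate in direction.
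For $k\geq2$ this implies that linearly many vertices have in-degree $k$ \emph{or} out-degree $k$.
However, it allows almost all of them to be of the same kind.

For the out-degree alone, Mader \cite{mader02} proved that there are at least $k+1$ vertices of out-degree $k$, and at least $\varepsilon_k\sqrt{n}$ of them if $k\geq 2$, for some $\varepsilon_k>0$.
The restriction to $k\geq2$ is necessary, as a path with all edges replaced by two opposite arcs shows.
His work left open whether the right order of growth is linear, as it is for graphs, and to the best of our knowledge the square root bound has not been improved since.
We refer to \cite{mader96} for a survey and to \cite{yglz} for recent work on these digraphs.

We answer this question in the affirmative.
The proof of the following theorem is completed in \cref{sec:pure}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $k\geq 2$.
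Every minimally $k$-strong digraph on $n$ vertices has at least $\frac{3n}{k^2+6k+15}$ vertices of out-degree $k$.
\end{restatable}

For $k=2$ we obtain, in \cref{sec:mixed}, the same proportion as Dirac did for graphs.

\begin{restatable}{theorem}{twothm}\label{thm:two}
Every minimally $2$-strong digraph on $n$ vertices has at least $n/3$ vertices of out-degree two.
\end{restatable}

In \cref{sec:construction} we complement both theorems by a construction.

\begin{restatable}{theorem}{constructionthm}\label{thm:construction}
For every $k\geq 2$ and infinitely many $n$ there is a minimally $k$-strong digraph on $n$ vertices with at most $\frac{3n}{k^2+k+3}+3k$ vertices of out-degree $k$.
\end{restatable}

Let $c_k$ be the largest constant such that every minimally $k$-strong digraph on $n$ vertices has at least $c_kn$ vertices of out-degree $k$.
Then $c_2=1/3$ and $c_k=3/k^2+O(1/k^3)$, whereas the corresponding constant for graphs tends to $1/2$.
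We do not determine $c_k$ exactly for $k\geq3$.
Reversing all arcs gives the same results for the in-degree.

Our approach is related to an idea that Giannopoulou, Hatzel and Wiederrecht \cite{ghw} developed for a different purpose.
In their study of braces of perfect matching width two they introduced \emph{$k$-tight cuts}, the edge cuts meeting every perfect matching in exactly $k$ edges.
They showed that a path-like decomposition of width $k$ of a $k$-extendable bipartite graph yields a chain of such cuts, whose shores grow by one vertex of each colour class at a time.

A minimally $k$-strong digraph need not have such a decomposition.
Still, every arc that is not critical merely because of the degree of one of its ends describes one step of such a chain (\cref{sec:tight}).
Counting arcs bounds the number of vertices at which no step takes place, so the task is to bound the number of steps.
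We do this by disjoint paths for one kind of step and by counting in-neighbours for the other.
The uncrossing we use is classical, see for example \cite{frankjordan}, and assigning critical arcs to one of their ends is in the spirit of Mader's theorem from \cite{mader85}.

Finally, in \cref{sec:extendable} we return to matchings.
A $k$-extendable graph is \emph{minimal} if deleting any edge destroys $k$-extendability.
For minimal $k$-extendable bipartite graphs, Lou \cite{lou} proved a linear lower bound on the number of vertices of degree $k+1$, and stronger bounds are proposed in \cite{mdk}.
These bounds count both colour classes together, while ours applies to each of them.

\begin{restatable}{corollary}{extcor}\label{cor:extendable}
Let $k\geq2$ and let $B$ be a minimal $k$-extendable bipartite graph on $2n$ vertices.
Each colour class of $B$ contains at least $\frac{3n}{k^2+6k+15}$ vertices of degree $k+1$, and at least $n/3$ of them if $k=2$.
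\end{restatable}

\subsection{Preliminaries}

Our digraphs are finite and have neither loops nor parallel arcs, but two opposite arcs are allowed.
All paths are directed.
A digraph $D$ with vertex set $V$ is \emph{$k$-strong} if $|V|>k$ and $D-X$ is strongly connected for every $X\subseteq V$ with $|X|<k$.
It is \emph{minimally $k$-strong} if, in addition, $D-e$ is not $k$-strong for any arc $e$.
It is well known that in a $k$-strong digraph at least $k$ arcs enter, and at least $k$ arcs leave, every non-empty proper subset of $V$.

For $S\subseteq V$ let $N(S)$ be the set of vertices outside $S$ that have an in-neighbour in $S$, and let $N[S]=S\cup N(S)$.
We call the vertices of $N(S)$ the \emph{out-neighbours} of $S$, and define the in-neighbours of $S$ analogously.
We write $e(X,X')$ for the number of arcs with tail in $X$ and head in $X'$.

If $D$ is $k$-strong and has $n$ vertices, then
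\begin{equation}\label{eq:hall}
|N(S)|\geq k\qquad\text{for every non-empty $S\subseteq V$ with $|S|\leq n-k$,}
\end{equation}
because $N(S)$ either equals $V\setminus S$ or separates $S$ from a further vertex.

\subsubsection*{Tight sets and generalised tight cuts}

A non-empty set $S\subseteq V$ is \emph{tight} if $|N(S)|=k$.
A set $S$ is \emph{small} if $|S|\leq (n-k+1)/2$.
Note that \eqref{eq:hall} applies to every non-empty small set, and also to the union of two small sets that intersect.

Let $B_D$ be the bipartite graph with colour classes $\{v_1 : v\in V\}$ and $\{v_2 : v\in V\}$ that has an edge $v_1v_2$ for every vertex $v$ and an edge $u_1v_2$ for every arc $uv$ of $D$.
Every bipartite graph with a perfect matching is of this form.
A connected graph with a perfect matching and at least $2k+2$ vertices is \emph{$k$-extendable} if each of its matchings of size $k$ lies in a perfect matching.

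\begin{theorem}[folklore, see \cite{rst,gkw}]\label{thm:translation}
A digraph $D$ is $k$-strong if and only if $B_D$ is $k$-extendable.
\end{theorem}

The neighbourhood of $\{v_1 : v\in S\}$ in $B_D$ is $\{v_2 : v\in N[S]\}$.
If $S$ is tight, then exactly $k$ edges of every perfect matching leave the union of these two sets, so this union is the shore of a $k$-tight cut in the sense of \cite{ghw}.
We work with tight sets throughout, since this keeps the notation light.

\section{Tight sets and critical arcs}\label{sec:tight}

From here until the end of \cref{sec:pure}, let $k\geq 2$ and let $D$ be a minimally $k$-strong digraph with vertex set $V$ and $|V|=n$.
We partition $V$ into
\begin{itemize}
\item the set $L$ of vertices of out-degree $k$,
\item the set $W$ of vertices of out-degree more than $k$ and in-degree $k$, and
\item the set $Q$ of vertices whose out-degree and in-degree both exceed $k$.
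\end{itemize}
Our goal is to bound $|W|+|Q|$ in terms of $|L|$.
In this section we collect the basic properties of tight sets, introduce steps, and derive a first inequality.

\subsection{Uncrossing}

\begin{lemma}\label{lem:uncross}
For all $S,S'\subseteq V$ we have
\[
|N(S\cap S')|+|N(S\cup S')|\leq|N(S)|+|N(S')|.
\]
If $S$ and $S'$ are small tight sets that intersect, then $S\cap S'$ is tight and $N[S\cap S']=N[S]\cap N[S']$.
\end{lemma}

\begin{proof}
We have $N[S\cup S']=N[S]\cup N[S']$ and $N[S\cap S']\subseteq N[S]\cap N[S']$.
Taking cardinalities and subtracting $|S\cap S'|+|S\cup S'|=|S|+|S'|$ gives the inequality, with equality only if the inclusion is an equality.
For intersecting small tight sets the right-hand side is $2k$, and both terms on the left are at least $k$ by \eqref{eq:hall}.
\end{proof}

Hence, if a vertex $v$ lies in some small tight set, then the intersection of all small tight sets containing $v$ is tight.
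We denote it by $S_v$.
An \emph{atom} is an inclusion-wise minimal small tight set.
Distinct atoms are disjoint by \cref{lem:uncross}.
A tight set that avoids $L$ has at least two vertices.

\begin{lemma}\label{lem:fan}
Let $R$ be a small tight set and $x\in R$.
There are $k$ paths from $x$ to $N(R)$ that pairwise share only $x$ and have all their vertices except the last in $R$.
\end{lemma}

\begin{proof}
Otherwise, by Menger's theorem, a set $X\subseteq V\setminus\{x\}$ with $|X|<k$ meets every path from $x$ to $N(R)$.
The vertices reachable from $x$ in $D-X$ then form a non-empty subset of $R$ whose out-neighbours lie in $X$.
This contradicts \eqref{eq:hall}.
\end{proof}

\subsection{Steps}

\begin{definition}[Heavy, forward and backward arcs]
An arc $uv$ is \emph{heavy} if $u$ has out-degree more than $k$ and $v$ has in-degree more than $k$.
It is an \emph{exit arc} of a tight set $S$ if $v\notin S$ and $u$ is the only in-neighbour of $v$ in $S$.
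A heavy arc is \emph{forward} if it is an exit arc of a small tight set.
It is \emph{backward} if it becomes forward when all arcs of $D$ are reversed.
\end{definition}

\begin{lemma}\label{lem:heavy}
Every heavy arc is forward or backward.
\end{lemma}

\begin{proof}
Let $uv$ be heavy.
By minimality there is a partition $(S,Z,T)$ of $V$ with $|Z|\leq k-1$, $u\in S$ and $v\in T$ such that $uv$ is the only arc from $S$ to $T$.
As $v$ has more than $k$ in-neighbours, $T\neq\{v\}$.
So $N(S)\subseteq Z\cup\{v\}$ separates $S$ from a further vertex, which forces $|Z|=k-1$ and $N(S)=Z\cup\{v\}$.
Thus $S$ is tight and $uv$ is an exit arc of $S$.
By symmetry, $T$ is tight in the reverse digraph and has the exit arc $vu$.
Since $|S|+|T|=n-k+1$, one of $S$ and $T$ is small.
\end{proof}

\begin{lemma}\label{lem:step}
Let $u\notin L$ be a vertex of some small tight set.
\begin{enumerate}
\item At most one exit arc of $S_u$ has tail $u$.
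If $uv$ is such an arc, then $S_u\setminus\{u\}$ is tight and its set of out-neighbours is $(N(S_u)\setminus\{v\})\cup\{u\}$.
\item Every forward arc with tail $u$ is an exit arc of $S_u$.
\item If $uv$ and $u'v$ are forward arcs and $u\neq u'$, then $S_u$ and $S_{u'}$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $R=S_u\setminus\{u\}$ is non-empty because $u\notin L$.
Its out-neighbours lie in $N(S_u)\cup\{u\}$, a set of size $k+1$, and do not include the head of any exit arc of $S_u$ with tail $u$.
As $|N(R)|\geq k$ by \eqref{eq:hall}, this proves i).

Statement ii) holds because $S_u$ is contained in every small tight set containing $u$.

For iii), suppose that $S_u$ and $S_{u'}$ intersect.
By \cref{lem:uncross} we have $v\in N[S_u\cap S_{u'}]$, so $v$ has an in-neighbour in $S_u\cap S_{u'}$.
By ii) this in-neighbour equals both $u$ and $u'$, a contradiction.
\end{proof}

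So every vertex is the tail of at most one forward arc.
By symmetry, every vertex is the head of at most one backward arc.

\begin{definition}[Step]
A vertex $u$ is a \emph{step} if it is the tail of a forward arc.
We then denote the head of this arc by $u^*$ and write $R_u=S_u\setminus\{u\}$.
\end{definition}

For a step $u$, the set $R_u$ is a small tight set with
\begin{equation}\label{eq:step}
N(R_u)=(N(S_u)\setminus\{u^*\})\cup\{u\},\qquad\text{and}\qquad u^*\notin W.
\end{equation}
In $B_D$, passing from $R_u$ to $S_u$ adds one vertex of each colour class to the shore of a $k$-tight cut, just as in the chains of \cite{ghw}.
Observe that $S_v\subseteq R_u$ for every $v\in R_u$, and that no atom contains a step.

\subsection{Counting arcs}

Let $W_1$ and $Q_1$ be the sets of steps in $W$ and $Q$, and let $W_0=W\setminus W_1$ and $Q_0=Q\setminus Q_1$.
Moreover, let $c=e(L,W)$, let $\ell$ be the number of vertices in $L$ of in-degree $k$, and let $\beta$ be the number of backward arcs.
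The heads of the backward arcs are distinct and have in-degree more than $k$, so
\begin{equation}\label{eq:beta}
\beta\leq|L|-\ell+|Q|.
\end{equation}

\begin{lemma}\label{lem:budget}
We have $|W_0|+c+k|Q_0|+(k-1)|Q_1|\leq k|L|$.
\end{lemma}

\begin{proof}
At least $(k+1)(|W|+|Q|)$ arcs have their tail in $W\cup Q$.
At most $k|W|-c+k\ell$ of them have a head of in-degree $k$.
The others are heavy, so by \cref{lem:heavy} there are at most $|W_1|+|Q_1|+\beta$ of those.
Together with \eqref{eq:beta} this gives
\[
(k+1)(|W|+|Q|)\leq k|W|-c+k\ell+|W_1|+|Q_1|+|L|-\ell+|Q|.
\]
Rearranging yields $|W_0|+c+k|Q|-|Q_1|\leq|L|+(k-1)\ell\leq k|L|$.
\end{proof}

This lemma controls every part of $W\cup Q$ except $W_1$.
To bound $|W_1|$ we distinguish two kinds of steps.
A step $u$ is \emph{mixed} if $R_u\not\subseteq W$, and it is \emph{pure} if $S_u\subseteq W$.
Every step in $W$ is of exactly one of these kinds.

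\section{Mixed steps}\label{sec:mixed}

In this section we bound the number of mixed steps in $W$ by joining them to $V\setminus W$ with disjoint paths.
For $k=2$ all steps turn out to be mixed, which gives \cref{thm:two}.

\subsection{Feeds}

\begin{definition}[Feed]
A \emph{feeder} is a path with at least one arc whose first vertex, its \emph{source}, lies outside $W$ and whose other vertices lie in $W$.
A \emph{feed} for a set $X\subseteq W$ consists of one feeder ending in $x$ for each $x\in X$, such that any two of these feeders share at most their source.
A feed is
\begin{itemize}
\item a \emph{$\gamma$-feed} if no vertex of $Q$ is the source of more than $\gamma$ of its feeders,
\item \emph{based in} a set $S$ if its sources lie in $S$ and all its vertices lie in $N[S]$, and
\item \emph{clean} if none of its sources is a mixed step.
\end{itemize}
\end{definition}

The feeders of a feed begin with distinct arcs, so at most $c$ of them have their source in $L$.

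For a mixed step $u$, let $X_u$ consist of the vertices of $N(S_u)\cap W$ and the mixed steps in $S_u\cap W$.
The next lemma inserts a feed for $X_u$ into another feed.

\begin{lemma}\label{lem:exchange}
Let $u$ be a mixed step and let $\F_u$ be a $\gamma$-feed for $X_u$ that is based in $S_u$.
Let $\F$ be a $\gamma$-feed for a set $X$ such that all vertices of $X\cap S_u$ are mixed steps.
Then there is a $\gamma$-feed for $X\cup(X_u\cap S_u)$ that uses only vertices of $\F$ and $\F_u$, and each of whose sources is a source of $\F_u$ or a source of $\F$ outside $S_u$.
\end{lemma}

\begin{proof}
Discard the feeders of $\F$ that end in $S_u$, and take the feeders of $\F_u$ that end in $S_u$ instead.
Now let $P$ be a feeder of $\F$ that ends outside $S_u$.

If $P$ has no vertex in $N[S_u]\cap W$, we keep it.
Its source is not in $S_u$, as otherwise its second vertex would lie in $N[S_u]\cap W$.

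Otherwise let $y$ be the last vertex of $P$ in $N[S_u]\cap W$.
If $y$ were in $S_u$, it would have a successor on $P$, and this successor would again lie in $N[S_u]\cap W$.
So $y\in N(S_u)\cap W$, and we replace the part of $P$ up to $y$ by the feeder of $\F_u$ that ends in $y$.

Distinct feeders $P$ give distinct vertices $y$, so every feeder of $\F_u$ is used at most once.
Apart from the vertices $y$, what we retain of $\F$ contains no vertex of $N[S_u]\cap W$ and no source in $S_u$.
It is therefore disjoint from the feeders of $\F_u$, and the result is a feed.
Its sources in $S_u$ come from $\F_u$ and its other sources come from $\F$, so it is a $\gamma$-feed.
\end{proof}

\begin{lemma}\label{lem:feed}
Suppose that, for every mixed step $u$, the set $N(R_u)\cap W$ has a $\gamma$-feed based in $R_u$.
Then the set of all mixed steps in $W$ has a clean $\gamma$-feed.
\end{lemma}

\begin{proof}
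We first show by induction on $|S_u|$ that, for every mixed step $u$, the set $X_u$ has a clean $\gamma$-feed $\F_u$ based in $S_u$.

Start with a $\gamma$-feed for $N(R_u)\cap W$ based in $R_u$.
For every mixed step $u'\in R_u$ we have $S_{u'}\subseteq R_u$, so $\F_{u'}$ exists by induction.
Apply \cref{lem:exchange} for each such $u'$ in turn.
This is possible because, at all times, every vertex of $R_u$ at which a feeder ends is a mixed step.
The feed remains based in $R_u$.
After the application for $u'$, the vertex $u'$ is not a source, and no application makes a mixed step into a new source.

We thus arrive at a clean $\gamma$-feed for the set consisting of $N(R_u)\cap W$ and the mixed steps in $R_u\cap W$.
By \eqref{eq:step} this set is $X_u$, which completes the induction.

Now start with the empty feed and apply \cref{lem:exchange} for every mixed step $u$ in turn.
The result is a clean $\gamma$-feed for the mixed steps in $W$.
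\end{proof}

\begin{corollary}\label{cor:mixed}
The number of mixed steps in $W$ is at most $c+k|Q|$.
If $R_u$ meets $L$ for every step $u$, then $|W_1|\leq c+|Q_0|$.
\end{corollary}

\begin{proof}
Let $u$ be a mixed step and choose $x\in R_u\setminus W$, with $x\in L$ if possible.
Take $k$ paths from $x$ to $N(R_u)$ as in \cref{lem:fan}.
From each path that ends in $W$, keep the part starting at its last vertex outside $W$.
This is a feed for $N(R_u)\cap W$ based in $R_u$, and only $x$ can be the source of more than one feeder.
So it is a $k$-feed, and it is a $1$-feed if $x\in L$.

By \cref{lem:feed}, the mixed steps in $W$ have a $k$-feed, which proves the first bound.
If $R_u$ meets $L$ for every step $u$, then all steps are mixed and $W_1$ has a clean $1$-feed.
No source of this feed lies in $Q_1$, which proves the second bound.
\end{proof}

\subsection{Minimally 2-strong digraphs}

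\begin{lemma}\label{lem:two}
If $k=2$, then $R_u$ meets $L$ for every step $u$.
\end{lemma}

\begin{proof}
Suppose not, and choose a step $u$ with $R_u\cap L=\emptyset$ such that $S_u$ is minimal.
Any step $u'\in R_u$ would satisfy $R_{u'}\subseteq S_{u'}\subseteq R_u$, so $u$ is the only step in $S_u$.
The tight set $R_u$ avoids $L$, hence $|S_u|\geq3$.
Write $N(S_u)=\{u^*,y\}$.

At least $3|S_u|$ arcs have their tail in $S_u$, and exactly one of them ends in $u^*$.
Let $z\in S_u\cup\{y\}$.
If $z$ has in-degree two, it receives at most two of these arcs.
Otherwise all arcs from $S_u$ to $z$ are heavy and not forward, so they are backward and there is at most one.
Therefore
\[
3|S_u|\leq 1+2(|S_u|+1).
\]
As $|S_u|\geq3$, equality holds.
So every vertex of $S_u$ has in-degree two and receives both of its arcs from $S_u$.
Then no arc enters $S_u$, a contradiction.
\end{proof}

\twothm*

\begin{proof}
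By \cref{lem:two,cor:mixed} we have $|W_1|\leq c+|Q_0|$.
Hence, by \cref{lem:budget},
\[
n-|L|=|W_0|+|W_1|+|Q_0|+|Q_1|\leq|W_0|+c+2|Q_0|+|Q_1|\leq2|L|.\qedhere
\]
\end{proof}

\section{Pure steps}\label{sec:pure}

Let $Y\subseteq W$ be the set of pure steps.
For large $k$ it can contain almost all vertices of $D$.
We show that, with few exceptions, every vertex of $Y$ has at least three in-neighbours outside $Y$.
This is where the factor three in \cref{thm:main} comes from.

\subsection{Clusters}

A \emph{cluster} is the vertex set of a component of the hypergraph whose edges are the sets $S_u$ with $u\in Y$ and whose vertex set is the union of these sets.
Clusters are pairwise disjoint subsets of $W$, and every step in a cluster is pure.
A cluster $P$ is \emph{saturated} if at least $k-1$ vertices of $N(P)$ have in-degree more than $k$.

\begin{lemma}\label{lem:cluster}
\leavevmode
\begin{enumerate}
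\item Let $P$ be a cluster and let $A\subseteq P$ be an atom.
At most $k$ vertices $u\in Y$ satisfy $A\subseteq S_u$.
If at least $k-1$ of them do, then $P$ is saturated.
\item At most $k\beta/2$ vertices of $Y$ lie in saturated clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a cluster.
We can order the sets $S_u$ that make up $P$ so that each but the first meets the union of the earlier ones.
Each of these intersections is non-empty and small, so it has at least $k$ out-neighbours by \eqref{eq:hall}.
Applying the inequality of \cref{lem:uncross} repeatedly, we obtain $|N(P)|\leq k$.

Every $u\in Y$ with $A\subseteq S_u$ lies in $P$.
The corresponding vertices $u^*$ have in-degree more than $k$, so they lie in $N(P)$.
They are pairwise distinct by \cref{lem:step}~iii).
This proves i).

Now let $P$ be saturated, and let $\beta(P)$ be the number of backward arcs with tail in $P$.
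At least $(k+1)|P|$ arcs have their tail in $P$.
Since at least $k$ arcs enter $P$, at most $k|P|-k$ of them have their head in $P$.
At most one vertex of $N(P)$ has in-degree $k$, and it receives at most $k$ of them.
The remaining ones are heavy, so there are at most $|P\cap Y|+\beta(P)$ of those.
Altogether,
\[
(k+1)|P|\leq k|P|+|P\cap Y|+\beta(P),
\]
that is, $|P\setminus Y|\leq\beta(P)$.

The atoms in $P$ are pairwise disjoint, avoid $Y$, and have at least two vertices each.
So there are at most $\beta(P)/2$ of them.
For every $u\in P\cap Y$ the set $S_u$ contains one of these atoms, and so i) gives $|P\cap Y|\leq k\beta(P)/2$.
Summing over all saturated clusters proves ii).
\end{proof}

\subsection{In-neighbours of pure steps}

\begin{lemma}\label{lem:three}
We have $e(V\setminus Y,Y)\geq3|Y|-2|W_0|-k\beta/2$.
\end{lemma}

\begin{proof}
Let $y\in Y$.
We begin with an observation.
\begin{itemize}
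\item[$(\ast)$] Let $S$ be a small tight set with $y\in N(S)$.
Among the in-neighbours of $y$ in $S$, let $w$ be one for which $S_w$ is inclusion-wise minimal.
Then $w$ is not a step.
\end{itemize}
Indeed, $S_w\subseteq S$, so $y\in N(S_w)$.
Suppose that $w$ is a step.
As $y\in W$, we get $y\in N(R_w)$ from \eqref{eq:step}.
So $y$ has an in-neighbour $v\in R_w$, and $S_v\subseteq R_w$ contradicts the choice of $w$.

Since $y\in N(R_y)$, we may choose $w$ as in $(\ast)$ for $S=R_y$.
Then $w\in W_0$, so $y$ has at least one in-neighbour outside $Y$.
Call $y$ \emph{exceptional} if $wy$ is an exit arc of $S_w$.
By \cref{lem:step}~i), at most $|W_0|$ vertices of $Y$ are exceptional.

Assume that $y$ is not exceptional.
Then $y$ has a second in-neighbour $w'\in S_w$.
The choice of $w$ implies $S_{w'}=S_w$, so $w'$ is not a step either, by $(\ast)$.
Hence $y$ has at least two in-neighbours outside $Y$.

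Assume in addition that $w$ and $w'$ are the only ones.
Then the other $k-2$ in-neighbours of $y$ lie in $Y$.
We claim that each such in-neighbour $u$ satisfies $S_w\subseteq S_u$.
If $y\in S_u$, then $S_w\subseteq S_y\subseteq S_u$.
Otherwise $y\in N(S_u)$, and by $(\ast)$ the set $S_u$ contains an in-neighbour of $y$ that is not a step.
This in-neighbour is $w$ or $w'$, and the claim follows.

So an atom contained in $S_w$ is contained in $S_u$ for at least $k-1$ vertices $u\in Y$, namely for $y$ and its $k-2$ in-neighbours in $Y$.
By \cref{lem:cluster}~i), the cluster containing $y$ is saturated.

In summary, every vertex of $Y$ has at least three in-neighbours outside $Y$, except for at most $|W_0|$ vertices that have at least one and, by \cref{lem:cluster}~ii), at most $k\beta/2$ vertices that have two.
\end{proof}

All ingredients for the main theorem are now in place.

\mainthm*

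\begin{proof}
By \cref{thm:two} we may assume that $k\geq3$.

At least $(k+1)|Y|$ arcs have their tail in $Y$.
Each of them ends in $Y$, ends in another vertex of in-degree $k$, or is heavy.
Hence
\[
(k+1)|Y|\leq e(Y,Y)+k\,(|W\setminus Y|+\ell)+|Y|+\beta .
\]
Every vertex of $Y$ has in-degree $k$, and so
\[
e(V\setminus Y,Y)=k|Y|-e(Y,Y)\leq k|W\setminus Y|+k\ell+\beta.
\]
We combine this with \cref{lem:three}, and then use \eqref{eq:beta} and $k/2+1\leq k$, to obtain
\begin{align*}
3|Y|&\leq k|W\setminus Y|+2|W_0|+k\ell+(k/2+1)\beta\\
&\leq k|W\setminus Y|+2|W_0|+k|L|+(k/2+1)|Q|.
\end{align*}
By \cref{cor:mixed} we have $|W\setminus Y|\leq|W_0|+c+k|Q|$.
As $n=|L|+|Q|+|W\setminus Y|+|Y|$, it follows that
\begin{align*}
3n&\leq(k+3)|L|+(k+3)|W\setminus Y|+2|W_0|+(k/2+4)|Q|\\
&\leq(k+3)|L|+(k+5)(|W_0|+c)+(k^2+7k/2+4)|Q|\\
&\leq(k+3)|L|+(k+5)\bigl(|W_0|+c+(k-1)|Q|\bigr)+8|Q|.
\end{align*}
\Cref{lem:budget} gives $|W_0|+c+(k-1)|Q|\leq k|L|$, and in particular $|Q|\leq\frac32|L|$.
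Therefore
\[
3n\leq\bigl(k+3+k(k+5)+12\bigr)|L|=(k^2+6k+15)|L|.\qedhere
\]
\end{proof}

\section{Digraphs with few vertices of out-degree \texorpdfstring{$k$}{k}}\label{sec:construction}

The proof of \cref{thm:main} suggests what an extremal digraph should look like: there should be about $k$ pure steps for each atom of size two, each with just one further in-neighbour outside $Y$.
We arrange this along a chain of complete digraphs.

\constructionthm*

\begin{proof}
Let $m$ be a positive multiple of $k$.
The digraph $D$ has the following vertices:
\begin{itemize}
\item a set $H$ of $k$ \emph{hubs},
\item vertices $y_{1-k},\dots,y_0,y_1,\dots,y_m$,
\item sets $C_1,\dots,C_m$, each consisting of two \emph{base vertices} and $k-2$ \emph{ports}, and
\item a set $Z$ of $3m/k$ vertices and two sets $Z'$ and $Z''$ of $k$ vertices each.
\end{itemize}
We call the vertices of $Z\cup Z'\cup Z''$ \emph{collectors}.
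The arcs of $D$ are the following.
\begin{enumerate}
\item For $1\leq i\leq m$: all arcs inside $C_i$, all arcs from $C_i$ to $y_i$, and a perfect matching from $\{y_{i-k},\dots,y_{i-1}\}$ to $C_i$.
\item For $1\leq i\leq m$: one arc from each port of $C_i$ to a hub, where different ports of $C_i$ use different hubs.
\item For $1\leq i\leq m$: arcs from both base vertices of $C_i$ to a common vertex of $Z$, and one arc from $y_i$ to a vertex of $Z$.
We distribute these $3m$ arcs so that every vertex of $Z$ receives exactly $k$ of them.
\item All arcs from $H$ to $\{y_{1-k},\dots,y_0\}$, from $\{y_{1-k},\dots,y_0\}$ to $Z'$, and from $\{y_{m-k+1},\dots,y_m\}$ to $Z''$.
\item All arcs from the collectors to $H$.
\end{enumerate}
The distribution in iii) exists because $\lfloor k/2\rfloor\cdot|Z|\geq m$.
We first assign at most $\lfloor k/2\rfloor$ pairs of base vertices to each vertex of $Z$ and then fill up with the arcs from $y_1,\dots,y_m$.

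Every vertex outside $H$ has in-degree exactly $k$.
Hubs and collectors have out-degree exactly $k$, and all other vertices have out-degree at least $k+1$.
So $D$ has $n=(k^2+k+3)m/k+4k$ vertices, of which $3m/k+3k$ have out-degree $k$.
This is within the claimed bound.

Next we show that $D$ is $k$-strong.
Divide the vertices outside $H$ into the ordered \emph{layers}
\[
\{y_{1-k}\},\dots,\{y_0\},C_1,\{y_1\},\dots,C_m,\{y_m\},
\]
followed by one layer for each collector.
Every arc that is not incident with a hub stays in its layer or leads to a later one.

Every non-empty subset $S$ of a layer has at least $k$ in-neighbours and at least $k$ out-neighbours.
This is clear if $|S|=1$, so let $S\subseteq C_i$.
The $k-|S|$ vertices of $C_i\setminus S$ are both in-neighbours and out-neighbours of $S$.
The matching in i) provides $|S|$ further in-neighbours.
The vertex $y_i$ is a further out-neighbour, and the arcs in ii) and iii) provide at least $|S|-1$ more.

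Let $X$ be a set of fewer than $k$ vertices.
Suppose that some vertices of $D-X$ cannot be reached from $H\setminus X$ in $D-X$, and let $S$ be the set of these vertices in the first layer containing any of them.
Then all in-neighbours of $S$ lie in $X$, which is impossible.
Arguing in the same way with the last layer, we see that every vertex of $D-X$ can reach $H\setminus X$.
All hubs have the same out-neighbours, so each hub of $D-X$ reaches every vertex of $D-X$ outside $H$.
In particular it reaches a collector, and thus every hub of $D-X$.
Hence $D-X$ is strongly connected.

Finally, $D$ is minimal.
Every arc that is not of type ii) has a head of in-degree $k$ or a tail of out-degree $k$, so it cannot be deleted.
The out-neighbours of $C_i$ are $y_i$, one vertex of $Z$, and $k-2$ hubs.
Deleting the arc from a port of $C_i$ to its hub leaves $C_i$ with only $k-1$ out-neighbours, which violates \eqref{eq:hall}.
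\end{proof}

\section{Minimal \texorpdfstring{$k$}{k}-extendable bipartite graphs}\label{sec:extendable}

It remains to translate our bounds into the language of matchings.

\extcor*

\begin{proof}
Fix a colour class of $B$ and a perfect matching.
We can write $B=B_D$ for a digraph $D$ on $n$ vertices in such a way that the chosen class is $\{v_1 : v\in V(D)\}$.
Deleting an arc of $D$ corresponds to deleting an edge of $B$, so $D$ is minimally $k$-strong by \cref{thm:translation}.
A vertex $v$ has out-degree $k$ in $D$ if and only if $v_1$ has degree $k+1$ in $B$.
The statement now follows from \cref{thm:main,thm:two}.
\end{proof}

\end{document}
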